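\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,dsfont}
\usepackage[english]{babel}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Ra}{\mathbb R}
\newcommand{\Za}{\mathbb Z}
\newcommand{\Sa}{\mathbb S}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\eps}{\varepsilon}
\newcommand{\scal}[1]{\langle #1 \rangle}

\begin{document}

\title{\bf \sc The optimal loss in Strichartz inequalities on cusps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Schr\"odinger equation over a unit time interval on manifolds with cusps, away from the zero angular modes. On surfaces, Bouclet proved Strichartz inequalities with a loss of $\frac{3}{2p}$ derivatives and left their sharpness open. We show first that on warped products with exponentially shrinking ends, such as the hyperbolic cusp, the optimal loss is $\max(\frac1p,\frac5{3p}-\frac16)$, up to the endpoint. We obtain the corresponding sharp result in every dimension. We then show that $\frac{3}{2p}$ cannot be lowered for general surfaces, even with asymptotically hyperbolic cusps. In our example, an arbitrarily small compactly supported perturbation of a warped product raises the optimal loss to $\frac3{2p}$.
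\end{abstract}

\section{Introduction}

Call a pair $(p,q)\in[2,\infty]\times[2,\infty)$ admissible in dimension $n$ if $\frac2p+\frac nq=\frac n2$. For such pairs, the Schr\"odinger group maps $L^2(\Ra^n)$ into $L^p([0,1];L^q(\Ra^n))$, see \cite{KT}. On a closed manifold, Burq, G\'erard and Tzvetkov \cite{BGT} proved this at frequency $1/h$ over time intervals of length $h$. Adding up $1/h$ such bounds, they obtained
\begin{equation}\label{bgt}
\|e^{it\Delta}\psi\|_{L^p([0,1];L^q)}\le C\|\psi\|_{H^{1/p}} .
\end{equation}
To decide whether this summation is wasteful, one has to follow the waves for very long semiclassical times. Sharp space-time estimates are available on tori \cite{Bo,BD} and on Zoll manifolds \cite{BGT2,HS2}, where the spectrum is well understood. In nonpositive curvature there are logarithmic gains \cite{HS1}.

Bouclet \cite{B} considered surfaces made of a compact core and an end $[r_0,\infty)\times\mathcal A$, where $\mathcal A$ is a finite union of circles. The metric on the end is $dr^2+e^{-2\phi(r)}g_{\mathcal A}$, with $e^{-\phi}$ integrable and
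\begin{equation}\label{order}
\phi^{(j)}\in L^\infty(\Ra),\qquad j\ge1 .
\end{equation}
He showed that the zero modes of $\mathcal A$ rule out any Strichartz inequality. Let $\Pi^c$ be the projection onto the other angular modes, let $r_1>r_0$, and set $\|\psi\|_{H^\sigma}=\|(1-\Delta)^{\sigma/2}\psi\|_{L^2}$. Corollary 1.4 of \cite{B} states that, for admissible pairs,
\begin{equation}\label{question}
\big\|\Pi^c\mathds 1_{[r_1,\infty)}(r)e^{it\Delta}\psi\big\|_{L^p([0,1];L^q)}\le C\|\psi\|_{H^\sigma}
\end{equation}
holds with $\sigma=\frac3{2p}$. It is obtained by summing semiclassical estimates with loss $\frac1{2p}$, which are sharp on the hyperbolic cusp. The sharpness of (\ref{question}) itself is left open in \cite{B}, and we are not aware of any later progress on it.

In this paper we answer that question. The exponent $\frac3{2p}$ is optimal in the class of \cite{B}, but it is not optimal on the basic examples of that class, for which we find the right exponent.

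Our positive result concerns warped products of dimension $n\ge2$,
\begin{equation}\label{warped}
\mathcal S=I\times\mathcal A,\qquad G=dr^2+e^{-2\phi(r)}g_{\mathcal A},\qquad I=[0,\infty)\ \mbox{ or }\ I=\Ra ,
\end{equation}
where $\mathcal A$ is any closed Riemannian manifold of dimension $n-1$. The function $\phi\in C^\infty(\Ra)$ satisfies (\ref{order}) and, for some $c_0,R_0>0$,
\begin{equation}\label{H}
\operatorname{sgn}(r)\,\phi'(r)\ge c_0,\qquad r\in I,\ |r|\ge R_0 .
\end{equation}
If $I=[0,\infty)$, we impose the Dirichlet condition and set $\mathcal S'=[r_1,\infty)\times\mathcal A$ with $r_1>0$ fixed. If $I=\Ra$, we set $\mathcal S'=\mathcal S$. The hyperbolic cusp $\phi(r)=r$ and the surface $dr^2+d\theta^2/\cosh^2r$ are of this form. For $2\le q\le\infty$, we define
\[
s_q=\frac12-\frac1q,\qquad \delta_q=\max\Big(0,\frac16-\frac2{3q}\Big),\qquad
\sigma_q=(n-1)s_q+\delta_q,\qquad \frac1{p_q}=s_q-\delta_q .
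\]

\begin{theo}[Strichartz estimates on warped products]\label{thmain}
Assume (\ref{order}), (\ref{warped}) and (\ref{H}). Let $2\le q\le\infty$, $1\le p\le p_q$ and $\sigma>\sigma_q$. Then there exists $C$ such that, for all $\psi\in H^\sigma$,
\begin{equation}\label{main}
\|\Pi^ce^{it\Delta}\psi\|_{L^p([0,1];L^q(\mathcal S'))}\le C\|\psi\|_{H^\sigma}.
\end{equation}
\end{theo}

\begin{theo}[Sharpness]\label{thsharp}
Under the same assumptions on $\mathcal S$, (\ref{main}) is false for all $p\ge1$, $q\ge2$ and $\sigma<\sigma_q$.
\end{theo}

Every admissible pair satisfies $p\le p_q$, since $\frac1p=\frac n2s_q\ge s_q$. On surfaces we therefore obtain the following.

\begin{coro}
Assume moreover that $n=2$ and that $(p,q)$ is admissible with $q>2$. The infimum of the exponents $\sigma$ for which (\ref{main}) holds is
\[
\frac1p\quad\mbox{if }\ 2<q\le4,\qquad\qquad \frac5{3p}-\frac16\quad\mbox{if }\ 4\le q<\infty .
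\]
\end{coro}

This is always smaller than $\frac3{2p}$. For $q\le4$ it is the exponent of (\ref{bgt}), so the extra loss seen on the semiclassical time scale disappears on the unit one.

The next two results show that neither the warped product structure nor (\ref{H}) can be dropped. Note that $\frac32s_q=\frac3{2p}$ for admissible pairs in dimension two.

\begin{theo}[Optimality of $\frac3{2p}$ with asymptotically hyperbolic cusps]\label{thcounter}
There exist an even function $\phi\in C^\infty(\Ra)$, with
\[
\phi'(r)\to1,\qquad \phi^{(j)}(r)\to0\quad(j\ge2),\qquad r\to+\infty,
\]
and a smooth complete metric $G$ on $\Ra\times\Sa^1$, equal to $G_0=dr^2+e^{-2\phi(r)}d\theta^2$ for $|r|\ge1$, such that (\ref{question}) is false on $(\Ra\times\Sa^1,G)$ for all $r_1>1$, $p\ge1$, $q>2$ and $\sigma<\frac32s_q$. Given $m$, one can choose $\phi$ and $G$ so that $G-G_0$ is arbitrarily small in $C^m$.
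\end{theo}

This surface belongs to the class of \cite{B}, and its curvature tends to $-1$ at infinity. Theorem \ref{thmain} applies to $G_0$, so the optimal loss is not determined by the ends. Without (\ref{H}), there is a much simpler example.

\begin{theo}[Optimality of $\frac3{2p}$ with oscillating cusps]\label{thosc}
There is a smooth $\phi$, with $\phi(r)-r$ periodic, such that (\ref{question}) is false for all $p\ge1$, $q>2$ and $\sigma<\frac32s_q$ on every surface with the end $\big([r_0,\infty)\times\Sa^1,dr^2+e^{-2\phi}d\theta^2\big)$.
\end{theo}

Two questions remain. We do not decide the endpoint $\sigma=\sigma_q$ in Theorem \ref{thmain}. Nor do we determine the optimal loss when the cusps are exactly hyperbolic and the core has no symmetry, as on finite area hyperbolic surfaces.

Let us indicate the ideas and their origin. Inequality (\ref{question}) with $\sigma=\frac3{2p}$ is saturated by a wave packet which keeps its shape each time it comes back to the deep part of the cusp. Under (\ref{H}), the eigenvalues of each angular mode form a convex sequence, so such packets spread. We quantify this with the decoupling theorem of Bourgain and Demeter \cite{BD}. Its use for short convex sequences is close to \cite{FGM}, and its extension to variable coefficients follows the ideas of \cite{PS,BHS}. The reduction to one dimension by an angular Sobolev inequality is taken from \cite{B}. Replacing the spectrum by a model up to bounded errors is a device from \cite{BGT2}. Airy caustics and convexity of the spectrum are also used by Chabert \cite{C} to bound spectral projectors on compact symmetric surfaces. For Theorem \ref{thcounter}, we cancel the convexity by coupling different angular modes in the core. This requires tuning the time that each mode spends in the cusp, which we do by Abel inversion, as in classical mechanics \cite[\S12]{LL}.

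Section \ref{s2} contains the spectral asymptotics and Section \ref{s3} the estimates on exponential sums. Theorem \ref{thmain} is proved in Section \ref{s4}, and the three negative results in Section \ref{s5}.

\section{Separation of variables and spectral asymptotics}\label{s2}

\subsection{Separation of variables}

Let $(e_k)$ be an orthonormal basis of $L^2(\mathcal A)$ with $-\Delta_{\mathcal A}e_k=\mu_k^2e_k$. The map $\mathcal U\psi=e^{-(n-1)\phi/2}\psi$ is unitary from $L^2(\mathcal S)$ to $L^2(dr\,d\mathcal A)$. It transforms $-\Delta$ into the direct sum of the operators $\mathfrak p_{\mu_k}$, where
\[
\mathfrak p_\mu=-\partial_r^2+V+w,\qquad V=\mu^2e^{2\phi},\qquad w=\tfrac{(n-1)^2}4\phi'^2-\tfrac{n-1}2\phi'' .
\]
The function $w$ is bounded. On the range of $\Pi^c$, $\mu$ is bounded from below by a positive constant, which we assume from now on. Then $\mathfrak p_\mu$ has eigenvalues $0\le E_0<E_1<\cdots$ and a real orthonormal basis of eigenfunctions $u_j$.

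Throughout, $\lambda$ is a large parameter, and the constants in $\lesssim$, $\approx$ and $O(\cdot)$ do not depend on $\lambda$ or $\mu$. We work on $r\ge0$. When $I=\Ra$, the other half line is treated by reflection.

If $\mathfrak p_\mu$ has an eigenvalue $E_j\le4\lambda^2$, then $\mu\lesssim\lambda$. In that case, let $R_*$ be the smallest number $\ge R_0$ with $V(R_*)\ge9\lambda^2$. We have $V\lesssim\lambda^2$ on $[0,R_*+1]$ and $V\lesssim\lambda^2e^{C(r-R_*)}$ for $r\ge R_*$.

\begin{lemm}\label{tails}
For $r\ge R_*$, we have $\sum_{E_j\le4\lambda^2}u_j(r)^2\lesssim\lambda e^{-4\lambda(r-R_*)}$.
\end{lemm}

\begin{proof}
A normalized linear combination $u$ of these $u_j$ satisfies $\|u\|_{L^\infty}^2\le2\|u\|_{L^2}\|u'\|_{L^2}\lesssim\lambda$. By duality, this gives the bound at $r=R_*$. For $r\ge R_*$ we have $V+w-E_j\ge4\lambda^2$, so the maximum principle yields $|u_j(r)|\le|u_j(R_*)|e^{-2\lambda(r-R_*)}$.
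\end{proof}

\subsection{Eigenfunctions and eigenvalues}

In this subsection and in Proposition \ref{short} below, we assume that
\begin{equation}\label{regime}
\mu\le\eta\lambda,\qquad \lambda^2/2\le E\le8\lambda^2,
\end{equation}
with $\eta>0$ small and fixed. We set $\Lambda=\log(\lambda/\mu)\lesssim\log\lambda$. For small $\eta$, we have $V\le\lambda^2/8$ on $|r|\le R_0+2$, and there is a unique $R=R(E)>0$ with $V(R)=E$. By (\ref{order}) and (\ref{H}), $R\approx\Lambda$, $R'(E)\approx\lambda^{-2}$ and
\begin{equation}\label{gap}
|E-V(r)|\approx\max(\lambda^2,V(r))\min(1,|r-R|),\qquad r\ge0 .
\end{equation}
Let $\zeta(r)$ be the increasing function with $\zeta(R)=0$ and $\zeta\zeta'^2=V-E$, and set
\[
S(r,E)=\int_r^R\sqrt{E-V}=\tfrac23(-\zeta)^{3/2}\quad(r\le R),\qquad
\mathcal B(r,E)=\sqrt\pi E^{1/4}\zeta'^{-1/2}\Ai(\zeta).
\]
The classical asymptotics of the Airy function read, for $S\ge1$,
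\begin{equation}\label{airy}
\mathcal B=\Big(\frac E{E-V}\Big)^{1/4}\operatorname{Re}\big(e^{iS}\mathfrak a(S)\big),\qquad
\partial_S^l\big(\mathfrak a(S)-e^{-i\pi/4}\big)=O(S^{-l-1}),\quad l\ge0 .
\end{equation}

\begin{lemm}\label{ode}
The equation $\mathfrak p_\mu U=EU$ has a real solution $U(\cdot,E)$ on $[0,\infty)$ such that
\begin{equation}\label{approx}
|U-\mathcal B|\lesssim\Lambda\lambda^{-5/6},\qquad 1\lesssim\|U\|_{L^2(0,\infty)}^2\lesssim\Lambda .
\end{equation}
It has $S(0,E)/\pi+O(1)$ zeros and, where $V\le3E/4$,
\begin{equation}\label{wkb}
\begin{aligned}
U&=E^{1/4}(E-V)^{-1/4}\sin(S+\pi/4)+O(\Lambda/\lambda),\\
\partial_rU&=-E^{1/4}(E-V)^{1/4}\cos(S+\pi/4)+O(\Lambda).
\end{aligned}
\end{equation}
The constants depend on $\phi$ only through $c_0$, $R_0$, $\phi(0)$ and bounds on $\phi',\dots,\phi^{(4)}$.
\end{lemm}

\begin{proof}
Put $a=\zeta'^{-1/2}$. We first check that $a'/a$ and $a''/a$ are bounded. For $|r-R|\le1$, write $V-E=\lambda^2(r-R)v(r)$, with $v\approx1$ bounded in $C^3$. Then
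\[
\zeta=\lambda^{2/3}(r-R)\Big(\frac32\int_0^1\sqrt{t\,v(R+t(r-R))}\,dt\Big)^{2/3},
\]
so $\zeta'\approx\lambda^{2/3}$ and $\zeta'',\zeta'''=O(\lambda^{2/3})$. For $|r-R|\ge1$, we use $2\log\zeta'=\log|V-E|-\log|\zeta|$. By (\ref{gap}), the first two derivatives of $\log|V-E|$ are bounded, and so is
\[
|\zeta'/\zeta|=\tfrac23|V-E|^{1/2}\Big|\int_R^r|V-E|^{1/2}\Big|^{-1}.
\]
Hence $(\log\zeta')'$ is bounded. So is $(\zeta'/\zeta)'=(\zeta'/\zeta)\big((\log\zeta')'-\zeta'/\zeta\big)$, and therefore $(\log\zeta')''$.

The substitution $U=\sqrt\pi E^{1/4}a\,Y(\zeta)$ gives $Y''=(\zeta+h)Y$, with $h=\zeta'^{-2}(w-a''/a)$. Thus
\begin{equation}\label{var}
\mathcal V:=\int|h||\zeta|^{-1/2}d\zeta\lesssim\int_0^\infty|V-E|^{-1/2}dr\lesssim\Lambda/\lambda .
\end{equation}
By \cite[Chapter 11, Theorem 3.1]{O}, whenever $\mathcal V\le1$ such an equation has a real solution with
\[
|Y-\Ai|+\scal\zeta^{-1/2}|Y'-\Ai'|\le C\mathcal V\scal\zeta^{-1/4}\exp\big(-\tfrac23\zeta_+^{3/2}\big),
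\]
where $C$ is universal. Since $E^{1/4}a\scal\zeta^{-1/4}\lesssim\lambda^{1/6}$, we get the first bound in (\ref{approx}). The formulas (\ref{wkb}) follow from the asymptotics of $\Ai$ and $\Ai'$, because $S\gtrsim\lambda$ there. They imply $\|U\|_{L^2}\gtrsim1$. The upper bound on $\|U\|_{L^2}$ comes from $U^2\lesssim\lambda|V-E|^{-1/2}$ and (\ref{var}).

Finally, $Y>0$ for $\zeta\ge-1$. For $\zeta\le-1$, the polar angle of $(Y',|\zeta|^{1/2}Y)$ differs by $O(\mathcal V)$ from the corresponding angle for $\Ai$, and it crosses $\pi\Za$ in one direction only. This gives the number of zeros.
\end{proof}

A solution which is square integrable at infinity is unique up to a factor. Hence, for $E_j\in[\lambda^2,4\lambda^2]$,
\begin{equation}\label{cj}
u_j=c_jU(\cdot,E_j)\quad\mbox{on }[0,\infty),\qquad|c_j|\lesssim1 .
\end{equation}

We now turn to the eigenvalues, which are governed by the action
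\[
\Theta_\mu(E)=\int_I(E-V)_+^{1/2}dr .
\]

\begin{lemm}\label{action}
We have $\Theta_\mu(E)=\sqrt E\,\mathcal G\big(\log(\sqrt E/\mu)\big)$ where, for large $y$, $\mathcal G(y)\approx y$ and $\mathcal G^{(l)}(y)=O(1)$ for all $l\ge1$.
\end{lemm}

\begin{proof}
The formula holds with $\mathcal G(y)=\int_I\mathfrak m(\phi(r)-y)dr$ and $\mathfrak m(x)=(1-e^{2x})_+^{1/2}$. The set $\{\phi\le y\}$ has measure $\approx y$, so $\mathcal G(y)\approx y$. Write $\mathfrak m=\mathfrak m_1+\mathfrak m_2$, where $\mathfrak m_1$ is smooth and vanishes for $x\ge-1$, and $\mathfrak m_2$ is bounded and supported in $[-2,0]$. The derivatives of the contribution of $\mathfrak m_1$ are $O\big(\int_{\phi\le y}e^{2(\phi-y)}dr\big)=O(1)$. Each end contributes $\int\mathfrak m_2(x)|\mathsf r'(x+y)|dx$ to the other part, where $\mathsf r$ is the inverse of $\phi$ on that end. All derivatives of $\mathsf r$ are bounded, which completes the proof.
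\end{proof}

\begin{prop}[Convexity of the spectrum]\label{convex}
If $\eta$ is small enough, there is a smooth function $F$, mapping an interval onto $[\lambda^2/2,8\lambda^2]$, such that
\[
F'\approx\lambda/\Lambda,\qquad F''\approx\Lambda^{-2},\qquad|F^{(l)}|\lesssim\lambda^{2-l}\Lambda^{-l}\quad(l\ge1),
\]
and such that each $E_j\in[\lambda^2,4\lambda^2]$ satisfies $E_j=F(m_j)+O(1)$ for an integer $m_j=j+O(1)$.
\end{prop}

\begin{proof}
By Lemma \ref{action}, $\Theta_\mu^{(l)}=\mathcal G\,\partial_E^l\sqrt E+O(\lambda^{1-2l})$, and $\mathcal G\approx\Lambda\ge\log(1/\eta)$. For small $\eta$, we deduce that
\[
\Theta_\mu'\approx\Lambda/\lambda,\qquad-\Theta_\mu''\approx\Lambda/\lambda^3,\qquad|\Theta_\mu^{(l)}|\lesssim\Lambda\lambda^{1-2l}.
\]
Let $\vartheta_0=\pi/4$ if $I=[0,\infty)$ and $\vartheta_0=\pi/2$ if $I=\Ra$. The inverse $F$ of $(\Theta_\mu+\vartheta_0)/\pi$ satisfies the stated bounds.

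At an eigenvalue, either $U(0)=0$ (if $I=[0,\infty)$), or the Wronskian at $0$ of the solutions associated with the two ends vanishes (if $I=\Ra$). In both cases, (\ref{wkb}) gives $\sin(\Theta_\mu(E_j)+\vartheta_0)=O(\Lambda/\lambda)$. Hence $E_j=F(m_j)+O(1)$ for some $m_j\in\Za$. By Sturm's theorem $u_j$ has $j$ interior zeros, so Lemma \ref{ode} gives $m_j=j+O(1)$.
\end{proof}

In particular, there are $O(\lambda\Lambda)$ eigenvalues in $[\lambda^2,4\lambda^2]$.

\section{Decoupling estimates}\label{s3}

We use the theorem of Bourgain and Demeter \cite[Theorem 1.1]{BD} in the following form, to which it reduces by an affine change of variables. Let $\Omega_1,\dots,\Omega_L$ be consecutive intervals of length $\ell\le1$. Let $P$ be a real quadratic polynomial with $|P'|\le B$ and $B^{-1}\le|P''|\le B$ on these intervals. If $f_l\in L^6(\Ra^2)$ has its Fourier transform supported within distance $B\ell^2$ of $\{(-\nu,P(\nu)):\nu\in\Omega_l\}$, then for all $\eps>0$,
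\begin{equation}\label{bd}
\Big\|\sum_lf_l\Big\|_{L^6}\le C_{\eps,B}L^\eps\Big(\sum_l\|f_l\|_{L^6}^2\Big)^{1/2}.
\end{equation}
The next proposition is a variant of the variable coefficient decoupling of \cite{BHS}. We prove it because we need it for discrete sums over long time intervals.

\begin{prop}\label{dec}
Let $\Omega_0$ be a compact interval of length $O(1)$. Let $\Phi(x,\omega)$ be a real function on $[-2,2]\times\Omega_0$, all of whose derivatives are $O(1)$, such that
\[
|\partial_x\partial_\omega\Phi|\gtrsim1,\qquad|\partial_x\partial_\omega^2\Phi|\gtrsim1 .
\]
Let $(\omega_j)$ be a family of at most $\lambda^2$ points of $\Omega_0$, and let the functions $b_j(x)$ belong to a fixed bounded subset of $C_0^\infty([-\frac32,\frac32])$. Let $1\le M\le\lambda$ and $T,A\ge1$. Assume that, for all intervals $\Omega$ of length $M^{-1/2}$ and all sequences $a$,
\begin{equation}\label{hyp}
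\Big\|\sum_{\omega_j\in\Omega}a_je^{-iMt\omega_j}\Big\|_{L^6(0,T)}\le AT^{1/6}\|a\|_{\ell^2}.
\end{equation}
Then, for all $\eps>0$ and all sequences $a$,
\[
\Big\|\sum_ja_jb_j(x)e^{iM(\Phi(x,\omega_j)-t\omega_j)}\Big\|_{L^6((0,T)\times\Ra)}\lesssim\lambda^\eps AT^{1/6}\|a\|_{\ell^2}.
\]
\end{prop}

\begin{proof}
Fix a Schwartz function $\chi$ with $|\chi|\ge1$ on $[0,1]$ and $\widehat\chi$ supported in $[-1,1]$. Let $f_\Omega$ be the product of $\chi(t/T)$ and of the above sum restricted to $\omega_j\in\Omega$. Let $D(\rho)$ be the best constant such that
\[
\|f_\Omega\|_{L^6(\Ra^2)}\le D(\rho)T^{1/6}\|a\|_{\ell^2}
\]
for all $a$ and all intervals $\Omega\subset\Omega_0$ of length at most $\rho$. A translation in $t$ only changes the phases of the $a_j$. Thus (\ref{hyp}), applied for each fixed $x$, gives $D(M^{-1/2})\lesssim A$. By Cauchy--Schwarz, $D(N\rho)\lesssim N^{1/2}D(\rho)$ for $N\ge1$. Set $L=\lceil\lambda^\eps\rceil$. We claim that
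\begin{equation}\label{step}
D(\rho)\lesssim L^\eps D(\rho/L)+\lambda^{-1}\qquad\mbox{if }\ L^3M^{-1/2}\le\rho\le L^{-2}.
\end{equation}
Starting from $\rho=L^{-2}$, we reach $\rho<L^3M^{-1/2}$ after at most $1/\eps$ applications of (\ref{step}). Therefore $D(|\Omega_0|)\lesssim L\cdot L\cdot L^{3/2}A$, which proves the proposition since $\eps$ is arbitrary.

To prove (\ref{step}), fix $\Omega$ and $\omega_0\in\Omega$, and put $\nu_j=\omega_j-\omega_0$. We use $y=\partial_\omega\Phi(x,\omega_0)$ as a new variable. The map $x\mapsto y$ and its inverse have bounded derivatives, and
\[
\Phi(x,\omega_0+\nu)=\Phi(x,\omega_0)+\nu y+\nu^2\gamma(y)+\nu^3\Gamma(y,\nu),
\]
where $\gamma$ and $\Gamma$ have bounded derivatives in $y$, and $|\gamma'|=\frac12|\partial_x\partial_\omega^2\Phi/\partial_x\partial_\omega\Phi|\approx1$. Take a nonnegative partition of unity made of translates of a bump function of $L^2y$. Let $\tilde\chi$ be one of its elements, located near $y_0$, and set $P(\nu)=\nu+\gamma'(y_0)\nu^2$. Up to a unimodular factor independent of $j$, we have
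\[
\tilde\chi f_\Omega=\sum_{\omega_j\in\Omega}a_je^{iM(yP(\nu_j)-t\nu_j)}\chi(t/T)g_j(y),\qquad g_j=\tilde\chi\,b_je^{i\varphi_j},
\]
with $\varphi_j=M\nu_j^2(\gamma(y)-\gamma'(y_0)y)+M\nu_j^3\Gamma(y,\nu_j)$.

Let $\kappa=M\rho^2L^{-2}$, so that $\kappa\ge L^4$. On the support of $\tilde\chi$, we have $|\varphi_j'|\lesssim\kappa$, and the higher derivatives of $\varphi_j$ are $O(\kappa L^2)$. Integration by parts then gives $|\widehat g_j(\xi)|\lesssim(L^2/|\xi|)^N$ for all $N$ and $|\xi|\ge C\kappa$. We may thus truncate $\widehat g_j$ to $|\xi|\le C\kappa$, with an error $O(\lambda^{-\infty})$ in $L^6$. After this truncation, and after dividing the frequencies by $M$, the $j$-th term has its Fourier support within distance $O(\rho^2/L^2)$ of $(-\nu_j,P(\nu_j))$.

Split $\Omega$ into $L$ intervals $\Omega_l$ of length at most $\rho/L$, apply (\ref{bd}) and undo the truncation. This yields
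\[
\|\tilde\chi f_\Omega\|_{L^6}\lesssim L^\eps\Big(\sum_l\|\tilde\chi f_{\Omega_l}\|_{L^6}^2\Big)^{1/2}+O(\lambda^{-\infty})T^{1/6}\|a\|_{\ell^2}.
\]
Summing the sixth powers over the $O(L^2)$ functions $\tilde\chi$ and using Minkowski's inequality, we get (\ref{step}).
\end{proof}

\begin{prop}[Short spectral sums]\label{short}
Let $\mu\le\eta\lambda$ and let $\mathcal E$ be a subinterval of $[\lambda^2,4\lambda^2]$ of length at most $\lambda^{3/2}$. Then, for all $\eps>0$,
\[
\Big\|\sum_{E_j\in\mathcal E}a_je^{-itE_j}\Big\|_{L^6(0,1)}\lesssim\lambda^\eps\|a\|_{\ell^2}.
\]
\end{prop}

\begin{proof}
We use Proposition \ref{convex}. Expanding $e^{-it(E_j-F(m_j))}$ in power series, we may replace $E_j$ by $F(m_j)$. Each integer occurs $O(1)$ times among the $m_j$, and these lie in an interval of length $O(\Lambda\lambda^{1/2})$. After splitting the sum into $O(\Lambda)$ pieces, it suffices to bound
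\[
f(t)=\sum_{|m|\le N}a_me^{-it(\alpha m+Q(m))},\qquad N=\lambda^{1/2},
\]
where $\alpha=F'(m_0)$ and $Q(m)=F(m_0+m)-F(m_0)-\alpha m$. We have
\[
\int_0^1|f(t)|^6dt\le\frac1{2\pi}\int_0^{2\pi}\!\int_{-1}^1|f(x+\theta/\alpha)|^6dx\,d\theta .
\]
Since $Q(m)/\alpha=O(1)$, the factor $e^{-i\theta Q(m)/\alpha}$ can also be removed by a power series expansion. By periodicity in $\theta$, we are left with the norm of
\[
\sum_{|m|\le N}a_me^{-i(m\theta+xQ(m))}\qquad\mbox{in }L^6([0,2\pi]\times[-1,1]).
\]
Set $M=N^2/\Lambda^2$ and $\omega_m=m/N$. On $[-1,1]$, the function $Q(N\omega)/M$ has bounded derivatives, and its second derivative is $\approx1$. Thus, for a large constant $B$, Proposition \ref{dec} applies to
\[
\Phi(x,\omega)=-x\big(B\omega+Q(N\omega)/M\big).
\]
The substitution $\theta=M(t+Bx)/N$ puts our sum in the required form, and we take for $T\in[1,2]$ a multiple of the period in $t$. An interval of length $M^{-1/2}$ contains $O(\Lambda)$ points $\omega_m$, so (\ref{hyp}) holds with $A=O(\Lambda^{1/2})$. The result follows.
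\end{proof}

\section{Strichartz estimates}\label{s4}

\subsection{Reduction of the problem}

The main step is the following one dimensional estimate, proved in the next subsection.

\begin{prop}\label{oneD}
Let $\mu\le\eta\lambda$, $2\le q\le\infty$ and $\eps>0$. Then
\[
\Big\|\sum_{\lambda^2\le E_j\le4\lambda^2}a_je^{-itE_j}u_j\Big\|_{L^{p_q}([0,1];L^q(0,R_*+1))}\lesssim\lambda^{\delta_q+\eps}\|a\|_{\ell^2}.
\]
\end{prop}

\begin{proof}[Proof of Theorem \ref{thmain}]
We may assume that $q>2$ and $p=p_q$, so that $3\le p<\infty$. On the range of $\Pi^c$, a bounded spectral interval contains finitely many eigenvalues, and the eigenfunctions belong to $L^q$ by Lemma \ref{tails}. By dyadic summation, it thus suffices to consider a normalized $\psi\in\operatorname{Ran}\Pi^c$, with spectral support in $[\lambda^2,4\lambda^2]$, and to prove that $\Psi=e^{it\Delta}\psi$ satisfies
\begin{equation}\label{goal}
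\|\Psi\|_{L^p([0,1];L^q(\mathcal S'))}\lesssim\lambda^{\sigma_q+C\eps}.
\end{equation}
Write $\mathcal U\Psi=\sum_kf_k(t,r)e_k$, where only modes with $\mu_k\lesssim\lambda$ occur. We have $\|\Psi\|_{L^q}=\|e^{(n-1)s_q\phi}\mathcal U\Psi\|_{L^q(dr\,d\mathcal A)}$ and $H^{(n-1)s_q+\eps}(\mathcal A)\subset L^q(\mathcal A)$. Since $p,q\ge2$, Minkowski's inequality gives, for any $X\subset I$,
\begin{equation}\label{angular}
\|\Psi\|_{L^pL^q(X\times\mathcal A)}\lesssim\lambda^\eps\Big(\sum_k\big\|(\mu_ke^\phi)^{(n-1)s_q}f_k\big\|_{L^pL^q(X)}^2\Big)^{1/2}.
\end{equation}
By Lemma \ref{tails}, the region $r\ge R_*+1$ contributes $O(\lambda^{-\infty})\|f_k(0)\|_{L^2}$ to the $k$-th norm. On $[0,R_*+1]$, the weight is $O(\lambda^{(n-1)s_q})$. Thus Proposition \ref{oneD} proves (\ref{goal}) for the part of $\psi$ with $\mu_k\le\eta\lambda$.

Assume now that $\psi$ only involves modes with $\mu_k>\eta\lambda$. Then $R_*=O(1)$, so by (\ref{angular}) it suffices to estimate $v=\chi\Psi$, for a fixed cutoff $\chi$ compactly supported in the interior of $\mathcal S$. Embed a neighborhood of its support isometrically in a closed manifold $\mathcal M$. Let $h=\lambda^{-1-\eps}$, and let $\varphi\in C_0^\infty(\Ra)$ equal $1$ near $0$. We recall from \cite[Section 2]{BGT} that
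\begin{equation}\label{semi}
\|\varphi(h^2\Delta_{\mathcal M})e^{it\Delta_{\mathcal M}}f\|_{L^p([0,h];L^q)}\lesssim h^{-ns_q+2/p}\|f\|_{L^2}.
\end{equation}
More precisely, this is the semiclassical Strichartz estimate for the admissible pair $(p,\tilde q)$, where $\tilde q\le q$, combined with Bernstein's inequality from $L^{\tilde q}$ to $L^q$.

Elliptic regularity gives $\|v(t)\|_{H^m}\lesssim\lambda^m$ for all $m$, so $(1-\varphi(h^2\Delta_{\mathcal M}))v$ is $O(\lambda^{-\infty})$ in $L^q$. Moreover, $(i\partial_t+\Delta_{\mathcal M})v=[\Delta,\chi]\Psi$ is $O(\lambda)$ in $L^2$. By Duhamel's formula and (\ref{semi}), the $L^pL^q$ norm of $v$ on any time interval of length $h$ is $O(h^{-ns_q+2/p})$. Adding the $p$-th powers, we obtain the bound $h^{-ns_q+1/p}=h^{-\sigma_q}$ on $[0,1]$. This proves (\ref{goal}).
\end{proof}

\subsection{Proof of Proposition \ref{oneD}}

We prove the estimate with $L^6$ in place of $L^{p_q}$, for all $q\in[2,\infty]$. This suffices for $q\ge3$, because then $p_q\le6$. For $q<3$, we apply H\"older's inequality between $L^6L^3$ and $L^\infty L^2$.

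Since there are $O(\lambda\Lambda)$ terms and $R_*\lesssim\Lambda$, (\ref{approx}), (\ref{cj}) and Cauchy--Schwarz allow us to replace $u_j$ by $\mathcal B(\cdot,E_j)$. Let $d_0\approx\lambda^{-2/3+\eps}$ be a power of $2$. We decompose the $(r,R)$ plane into dyadic squares $J\times J'$ as follows. We start from the unit squares, and we subdivide a square of side $d$ as long as $d>d_0$ and $\operatorname{dist}(J,J')<4d$. Squares of side $d<1$ then satisfy $\operatorname{dist}(J,J')\lesssim d$. To each square we associate
\[
f_{J,J'}(t,r)=\mathds 1_J(r)\sum_{R(E_j)\in J'}a_je^{-itE_j}\mathcal B(r,E_j).
\]
We will show that
\begin{equation}\label{square}
\|f_{J,J'}\|_{L^6L^q}\lesssim\lambda^{\delta_q+C\eps}\Big(\sum_{R(E_j)\in J'}|a_j|^2\Big)^{1/2}.
\end{equation}
The points $R(E_j)$ lie in an interval of bounded length. Hence, among the relevant squares of a given side, each $J$ occurs $O(1)$ times and each $J'$ occurs $O(\Lambda)$ times. As $q\ge2$, the norm of the sum over these squares is controlled by the $\ell^2$ sum of their norms. There are $O(\log\lambda)$ possible sides, so (\ref{square}) implies the proposition.

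We normalize the last factor in (\ref{square}) to be $1$ and distinguish three cases.

\medskip
\noindent{\bf Forbidden region.} Suppose that $\operatorname{dist}(J,J')\ge4d$ and that $J$ lies to the right of $J'$. Then $\zeta\gtrsim\lambda^\eps$, so $\mathcal B=O(\lambda^{-\infty})$ and (\ref{square}) is clear.

\medskip
\noindent{\bf Turning points.} Suppose that $d=d_0$ and $\operatorname{dist}(J,J')<4d_0$. Then $|\mathcal B|\lesssim\lambda^{1/6}$ and $|\partial_r\mathcal B|\lesssim\lambda^{5/6+\eps}$. The energies lie in an interval of length $O(\lambda^2d_0)$, which is less than $\lambda^{3/2}$. We apply Proposition \ref{short} to $f_{J,J'}$ and to its $r$ derivative, for each fixed $r$. Since $\sup_J|f|\le\int_J(d_0^{-1}|f|+|f'|)$, we get
\[
\|f_{J,J'}\|_{L^6L^q}\lesssim d_0^{1/q}\lambda^{1/6+C\eps}\lesssim\lambda^{\delta_q+C\eps}.
\]

\noindent{\bf Oscillatory region.} Suppose that $\operatorname{dist}(J,J')\ge4d$ and that $J$ lies to the left of $J'$. Let $r_J$ be the center of $J$ and $E_*$ the smallest energy in the sum. We set
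\[
r=r_J+dx,\qquad\omega_j=\frac{E_j-E_*}{\lambda^2d},\qquad v(x)=\frac{V(r)-E_*}{\lambda^2d},\qquad M=\lambda d^{3/2},\qquad T=\lambda d^{-1/2}.
\]
The convex hull $\Omega_0$ of the $\omega_j$ has length $O(1)$. On $[-2,2]\times\Omega_0$, we have $\omega-v(x)\approx1$ by (\ref{gap}), and $v$ has bounded derivatives. Therefore
\[
\Phi(x,\omega)=\int_0^x\sqrt{\omega-v(x')}\,dx'
\]
satisfies the assumptions of Proposition \ref{dec}. Furthermore, $S(r,E_j)=S(r_J,E_j)-M\Phi(x,\omega_j)$, and this quantity is $\gtrsim M$. By (\ref{airy}), $e^{itE_*}f_{J,J'}$ coincides on $J$ with the sum of two functions
\[
d^{-1/4}g_\pm,\qquad g_\pm=\sum_ja_jb_j^\pm(x)e^{iM(\pm\Phi(x,\omega_j)-Tt\omega_j)},
\]
where the $b_j^\pm$ are bounded in $C_0^\infty([-\frac32,\frac32])$.

An interval of length $M^{-1/2}$ in $\omega$ corresponds to an interval of length $\lambda^{3/2}d^{1/4}\le\lambda^{3/2}$ in $E$. By Proposition \ref{short}, (\ref{hyp}) holds with $A=O(\lambda^\eps)$. Proposition \ref{dec} then shows that $g_\pm$ is $O(\lambda^{2\eps})$ in $L^6([0,1]\times\Ra)$. The same is true of $M^{-1}\partial_xg_\pm$, which has the same form. From $\sup_x|g|^6\le6\int|g|^5|\partial_xg|\,dx$, we deduce that $\|g_\pm\|_{L^6L^\infty}\lesssim\lambda^{2\eps}M^{1/6}$. By H\"older's inequality,
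\[
\|f_{J,J'}\|_{L^6L^q}\lesssim\lambda^{2\eps}d^{\frac1q-\frac14}M^{(\frac16-\frac1q)_+}.
\]
Recall that $\lambda^{-2/3}\le d\le1$. For $q\le6$, we have $d^{1/q-1/4}\le\lambda^{\delta_q}$. For $q\ge6$, the product of the last two factors is $\lambda^{1/6-1/q}d^{-1/(2q)}\le\lambda^{\delta_q}$. This proves (\ref{square}). \qed

\section{Counterexamples}\label{s5}

\subsection{Proof of Theorem \ref{thsharp}}

Fix $k$ with $\mu=\mu_k>0$. Consider the eigenfunction $\psi=\mathcal U^{-1}(u_je_k)$, with $E_j=\lambda^2$ large. Up to a reflection, at least half of the mass of $u_j$ lies in $r\ge0$. Then $|c_j|\gtrsim\Lambda^{-1/2}$ in (\ref{cj}), by (\ref{approx}).

On the set $\{\lambda^2/4\le V\le\lambda^2/2\}$, the $L^q$ norm of $U$ is $\gtrsim1$ by (\ref{wkb}). On $\{|\zeta|\le1\}$, which has length $\approx\lambda^{-2/3}$, we have $|U|\gtrsim\lambda^{1/6}$. On both sets $e^\phi\approx\lambda$. Therefore
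\[
\|\psi\|_{L^q(\mathcal S')}\gtrsim\lambda^{\sigma_q}(\log\lambda)^{-1/2}.
\]
Since $|e^{it\Delta}\psi|=|\psi|$ and $\|\psi\|_{H^\sigma}\approx\lambda^\sigma$, the result follows. \qed

\subsection{Proof of Theorem \ref{thosc}}

From now on $\Sa^1=\Ra/2\pi\Za$, and we may assume that $0\le\sigma\le1$. Choose $\phi$ with $\phi(r+1)=\phi(r)+1$ and $e^{2\phi(r)}=1+r^2$ for $|r|\le\frac14$. Let $\chi\in C_0^\infty(-\frac14,\frac14)$ equal $1$ near $0$. For a large integer $j$, set $\lambda=e^j$ and
\[
\psi=e^{\phi(r)/2}\lambda^{1/4}\chi(r-j)e^{-\lambda(r-j)^2/2}e^{i\theta}.
\]
On the support of $\psi$, $\mathfrak p_1-w$ is the harmonic oscillator $-\partial_r^2+\lambda^2+\lambda^2(r-j)^2$. Hence $\|(\Delta+\lambda^2+\lambda)\psi\|_{L^2}\lesssim1$ and $\|\psi\|_{H^\sigma}\lesssim\lambda^\sigma$. By Duhamel's formula, there is $t_0>0$, independent of $j$, such that for $0\le t\le t_0$ the $L^2$ norm of $\Pi^ce^{it\Delta}\psi$ on $\{|r-j|\le\lambda^{-1/2}\}$ is $\gtrsim1$. This set has area $\approx\lambda^{-3/2}$. By H\"older's inequality, the left hand side of (\ref{question}) is $\gtrsim\lambda^{3s_q/2}$. \qed

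\subsection{Proof of Theorem \ref{thcounter}}

Fix an even nonnegative $a\in C_0^\infty(-1,1)$ with $\int_0^1a=1$. We consider the metrics
\begin{equation}\label{family}
G=\big(1+a(r)\ell(\theta)\big)^2dr^2+e^{-2\phi(r)}d\theta^2
\end{equation}
on $\Ra\times\Sa^1$. Here $\ell\ge0$ is smooth, and $\phi$ is smooth and even, vanishes on $[0,3]$, is nondecreasing on $[0,\infty)$ and satisfies $\frac12<\phi'<2$ on $[4,\infty)$. We denote by $\mathsf r$ the inverse of $\phi|_{[4,\infty)}$, and we will modify $\phi$ by modifying $\mathsf r'$. The metric of Theorem \ref{thcounter} is obtained by iterating the following construction.

\begin{prop}[Quasimodes with equally spaced energies]\label{quasi}
Let $G$ be as in (\ref{family}), with $\phi'=1$ for large $r$ and $\ell=0$ on an open arc $\mathcal I$. Fix $0<\eps<1/20$ and an integer $m\ge4$, and set
\[
L=\lambda^\eps,\qquad W=\lambda^{1/2-2\eps},\qquad\mathcal N=\lfloor W/L\rfloor,\qquad E_\nu=\lambda^2+\lambda L\nu\quad(1\le\nu\le\mathcal N).
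\]
For large $\lambda$, one can modify $\ell$ inside $\mathcal I$, and $\mathsf r'$ on a compact subset of $[\frac12\log\lambda,\infty)$, by functions which tend to $0$ in $C^m$ as $\lambda\to\infty$, so that the following holds for the new metric. There are functions $\psi_\nu\in C_0^\infty(\Ra\times\Sa^1)$, vanishing on $\{|r|\le1,\ \theta\notin\mathcal I\}$, such that
\begin{equation}\label{Q1}
\|\psi_\nu\|_{L^2}+\|(\Delta+E_\nu)\psi_\nu\|_{L^2}\le\lambda^\eps .
\end{equation}
Moreover, for each $t$ there is an annulus $\mathcal O_t=J_t\times\Sa^1$, contained in $\{\phi\ge\frac12\log\lambda\}$ and of area at most $\lambda^{-3/2+3\eps}$, such that
\begin{equation}\label{Q2}
\Big\|\Pi^c\sum_\nu e^{-itE_\nu}\psi_\nu\Big\|_{L^2(\mathcal O_t)}\ge\lambda^{-\eps}\mathcal N^{1/2}.
\end{equation}
\end{prop}

\begin{proof}[Proof of Theorem \ref{thcounter}]
Start from $\ell=0$ and a function $\phi$ with $\phi'=1$ on $[4,\infty)$. Choose disjoint arcs $\mathcal I_j$ and sequences $\eps_j\to0$ and $m_j\to\infty$, and apply Proposition \ref{quasi} successively. At step $j$, we take $\lambda_j\ge j^{1/\eps_j}$ so large that both modifications have $C^{m_j}$ norm at most $2^{-j}\delta$, where $\delta>0$ is as small as we wish. We also require $\{\phi\ge\frac12\log\lambda_j\}$ to lie beyond the supports of all previous quasimodes and modifications.

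The limit metric is smooth, $\mathsf r'$ tends to $1$ at infinity, and its derivatives tend to $0$. Thus $G$ and $\phi$ have the required form. Later steps do not change the metric on the supports of earlier quasimodes, so (\ref{Q1}) and (\ref{Q2}) hold for the limit metric at every step.

Fix a step and drop the index $j$. The constants below do not depend on it. Let $\psi=\sum_\nu\psi_\nu$ and $f_\nu=(\Delta+E_\nu)\psi_\nu$. By (\ref{Q1}) and the symmetry of $\Delta$, we have $|\scal{\psi_\nu,\psi_{\nu'}}|\le2\lambda^{2\eps}/|E_\nu-E_{\nu'}|$ for $\nu\ne\nu'$. Schur's test gives $\|\sum c_\nu\psi_\nu\|_{L^2}\lesssim\lambda^\eps\|c\|_{\ell^2}$. Applying this to $\psi$ and to $\Delta\psi=\sum(f_\nu-E_\nu\psi_\nu)$, and interpolating, we get
\[
\|\psi\|_{H^\sigma}\lesssim\lambda^{\sigma+\eps}\mathcal N^{1/2}.
\]
Next, we write
\[
e^{it\Delta}\psi-\sum_\nu e^{-itE_\nu}\psi_\nu=\sum_\nu\mathfrak n_\nu(\Delta)f_\nu,\qquad
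\mathfrak n_\nu(x)=\frac{e^{itx}-e^{-itE_\nu}}{x+E_\nu}.
\]
Since $|\mathfrak n_\nu(x)|\le\min(|t|,2/|x+E_\nu|)$ and the $E_\nu$ are $\lambda$-separated, we have $\sum_\nu|\mathfrak n_\nu|^2\lesssim t^2+\lambda^{-2}$. By duality and the spectral theorem, the above difference is $O\big((|t|+\lambda^{-1})\lambda^\eps\mathcal N^{1/2}\big)$ in $L^2$. For $0\le t\le\lambda^{-3\eps}$, this is negligible compared with the right hand side of (\ref{Q2}). H\"older's inequality then gives
\[
\|\Pi^ce^{it\Delta}\psi\|_{L^q(\mathcal O_t)}\gtrsim\lambda^{(3/2-3\eps)s_q-\eps}\mathcal N^{1/2}.
\]
Hence the best constant in (\ref{question}) is $\gtrsim\lambda_j^{\frac32s_q-\sigma-7\eps_j}$ for all large $j$. It is infinite if $\sigma<\frac32s_q$.
\end{proof}

\subsection{Proof of Proposition \ref{quasi}}

The condition for matching the cusp with the core will involve an average of cotangents. The next lemma allows us to solve it to high order. We set $\alpha(x)=\frac\pi2+\cos2\pi x$, which takes its values in $(0,\pi)$.

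\begin{lemm}\label{ift}
Let $\mathcal P$ be the space of real polynomials of degree at most $N$ which vanish at $0$. There is a smooth map $(b,d)\mapsto\beta$, from a neighborhood of $0$ in $\mathcal P^2$ to a finite dimensional space of smooth real $1$-periodic functions, such that
\[
\int_0^1\cot\big(\alpha(x)+\tau\beta(x)+b(\tau)\big)dx=d(\tau)+O(\tau^{N+1}),\qquad\tau\to0,
\]
uniformly in $(b,d)$.
\end{lemm}

\begin{proof}
For $b=0$ and $\beta=\beta_0:=\sin2\pi x$, the integral vanishes identically, because $x\mapsto x+\frac12$ changes the sign of the integrand. In particular it vanishes at $\tau=0$ for all $(b,\beta)$. At $(0,\beta_0)$, the derivative of its $l$-th Taylor coefficient in the direction $\dot\beta$ is
\[
\frac1{(l-1)!}\int_0^1\beta_l\,\dot\beta\,dx,\qquad\beta_l:=\cot^{(l)}(\alpha)\,\beta_0^{l-1},\qquad1\le l\le N .
\]
We have $\cot^{(l)}(\alpha(0))=-\tan^{(l)}(1)\ne0$, so $\beta_l$ vanishes exactly to order $l-1$ at $x=0$. The $\beta_l$ are thus linearly independent and their Gram matrix is invertible. We conclude by the implicit function theorem, taking $\beta-\beta_0$ in their span.
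\end{proof}

Below, the constants may depend on $G$, $\mathcal I$, $\eps$ and $m$, but not on $\lambda$. We assume that $\mathcal I$ is centered at $\theta=0$. We fix $\chi_1\in C_0^\infty(-2,2)$, nonnegative and equal to $1$ on $[-1,1]$, and we set
\[
K=\lambda^{\eps/(m+10)},\qquad D=K^{1/2},\qquad\ell_0=\frac\pi{2\lambda},\qquad\lambda_\nu=\sqrt{E_\nu}.
\]
We modify $\ell$ by adding $\ell_0\chi_1(D\theta)$, which tends to $0$ in $C^m$.

\medskip
\noindent{\bf First step: choice of the phases.} We write $E=\lambda^2+\lambda^{3/2-\eps}\tau$. The energies $E_\nu$ correspond to values $\tau_\nu\in[0,\lambda^{-\eps}]$, which are proportional to $\nu$. Let $\Theta_\mu(E)=S(0,E)$ be the action on $[0,\infty)$ for the unmodified function $\phi$. For $|\tau|\le1$ and $1\le z\le2$, we set
\[
b(\tau,z)=\Theta_{Kz}(E)-\Theta_{Kz}(\lambda^2)-\Theta_{Kz}'(\lambda^2)(E-\lambda^2),\qquad\gamma(\tau)=\ell_0\sqrt E .
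\]
Both $b$ and $\cot\gamma$ vanish at $\tau=0$. All their derivatives are $O(\lambda^{-\eps})$, by Lemma \ref{action} for $b$ and by direct computation for $\cot\gamma$. We apply Lemma \ref{ift}, with $N\ge2/\eps$, to the Taylor polynomials of $b(\cdot,z)$ and $-\cot\gamma$. This provides a function $\beta(x,z)$, $1$-periodic in $x$ and bounded with all its derivatives, such that
\[
\vartheta_\nu(x,z):=\alpha(x)+\tau_\nu\beta(x,z)+b(\tau_\nu,z)
\]
satisfies
\begin{equation}\label{match}
\int_0^1\cot\vartheta_\nu(x,z)\,dx=-\cot\gamma_\nu+O(\lambda^{-2}),\qquad\gamma_\nu:=\ell_0\lambda_\nu .
\end{equation}
Note that $\vartheta_\nu$ stays in a compact subset of $(0,\pi)$. For integers $k\in[K,2K]$, we put $\vartheta_{k,\nu}=\vartheta_\nu(k/D,k/K)$.

\medskip
\noindent{\bf Second step: modification of the cusp.} We want the new action $\widetilde\Theta$ to satisfy
\begin{equation}\label{tuned}
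\widetilde\Theta_k(E_\nu)+\pi/4\equiv\vartheta_{k,\nu}\pmod\pi\qquad\mbox{for all }k,\nu .
\end{equation}
By the definition of $b$, the difference $\vartheta_{k,\nu}-\Theta_k(E_\nu)-\pi/4$ is an affine function of the integer $\nu$. Modulo $\pi$, it therefore equals $A_k+B_k(E_\nu-\lambda^2)$, with $|A_k|\le\pi$ and $|B_k|\le\pi/(\lambda L)$. Let $\xi_k=K^2/k^2$ and
\[
\Xi(\xi)=\sum_k\frac K{\lambda k}\Big(A_k+B_k\lambda^2\Big(\frac\xi{\xi_k}-1\Big)\Big)\chi_1\Big(10K\Big(\frac\xi{\xi_k}-1\Big)\Big).
\]
The terms of this sum have disjoint supports, contained in $[\frac15,2]$, and $\|\Xi\|_{C^{m+2}}\lesssim K^{m+2}/L\to0$. The function
\[
h(\xi)=\frac2\pi\chi_1(\xi/2)\int_0^\xi\frac{\Xi''(\xi')}{\sqrt{\xi-\xi'}}\,d\xi'
\]
is supported in $[\frac15,4]$ and tends to $0$ in $C^m$. By Fubini's theorem, it solves the Abel equation
\[
\int_0^\xi\sqrt{\xi-\xi'}\,h(\xi')\,d\xi'=\Xi(\xi),\qquad\xi\le2 .
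\]
We add to $\mathsf r'(y)$ the function $2\xi h(\xi)$, where $\xi=(Ke^y/\lambda)^2$. The contribution of $r\ge4$ to the action is $\int(E-k^2e^{2y})_+^{1/2}\mathsf r'(y)\,dy$. Hence
\[
\widetilde\Theta_k(E_\nu)-\Theta_k(E_\nu)=\frac{\lambda k}K\,\Xi\big(\xi_kE_\nu/\lambda^2\big)=A_k+B_k(E_\nu-\lambda^2),
\]
which proves (\ref{tuned}). From now on, $\phi$ denotes the modified function. Since $m\ge4$, Lemma \ref{ode} applies to it with constants independent of $\lambda$.

\medskip
\noindent{\bf Third step: the quasimodes.} Let $U_{k,\nu}$ be the solution given by Lemma \ref{ode} for $\mu=k$ and $E=E_\nu$. We write $O_1(X)$ for a function $\mathcal R$ such that $|\mathcal R|+\lambda^{-1}|\partial_r\mathcal R|\lesssim X$. On $[0,3]$ we have $V=k^2$. Thus, by (\ref{wkb}) and (\ref{tuned}), after possibly changing the sign of $U_{k,\nu}$,
\[
U_{k,\nu}(r)=\sin(\lambda_\nu r-\vartheta_{k,\nu})+O_1(K^2/\lambda),\qquad0\le r\le3 .
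\]
Fix $\chi\in C_0^\infty(1,2)$ equal to $1$ near $\frac32$. The function
\[
\psi^{\rm out}=e^{\phi(r)/2}\sum_k\chi(k/K)\frac{U_{k,\nu}(r)}{\sin\vartheta_{k,\nu}}e^{ik\theta}
\]
solves $(\Delta+E_\nu)\psi^{\rm out}=0$ for $r\ge1$. For $1\le r\le3$, we have
\begin{equation}\label{collar}
\psi^{\rm out}=f(\theta)\sin\lambda_\nu r-g(\theta)\cos\lambda_\nu r+O_1(K^3/\lambda),
\end{equation}
where $f=\sum_k\chi(k/K)\cot(\vartheta_{k,\nu})e^{ik\theta}$ and $g=\sum_k\chi(k/K)e^{ik\theta}$.

Expand $\cot\vartheta_\nu(x,z)=\sum_{j\in\Za}c_j(z)e^{2\pi ijx}$. Then $f=\sum_jf_j$, with
\[
f_j(\theta)=\sum_k\chi(k/K)c_j(k/K)e^{ik(\theta+2\pi j/D)}.
\]
The $c_j$ and their derivatives decay rapidly in $j$. By Poisson summation, for all $l$ and $A$,
\[
|f_j^{(l)}(\theta)|\lesssim K^{l+1}\scal j^{-A}\big(1+K\operatorname{dist}(\theta,-2\pi j/D)\big)^{-A},
\]
and $g$ satisfies the same bounds as $f_0$. By (\ref{match}), $f_0=-g\cot\gamma_\nu+O(K\lambda^{-2})$. We define
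\[
\tilde g=\chi_1(2D\theta)\,g,\qquad\tilde f=\sum_{0<|j|\le\sqrt D}\chi_1(2D\theta+4\pi j)\,f_j .
\]
Both functions are supported in $\mathcal I$. We have $\ell=\ell_0$ near the support of $\tilde g$, and $\ell=0$ near that of $\tilde f$. Since $D=K/D$ is a positive power of $\lambda$,
\begin{equation}\label{cut}
g=\tilde g+O(\lambda^{-\infty}),\qquad f=\tilde f-\tilde g\cot\gamma_\nu+O(K\lambda^{-2}).
\end{equation}
For $|r|\le3$, we now set
\[
\psi^{\rm in}=v(\theta)\sin(\lambda_\nu\rho),\qquad v=\tilde f-\frac{\tilde g}{\sin\gamma_\nu},\qquad\rho=r+\ell(\theta)\int_0^ra .
\]
This function is odd in $r$. Near its support, $\ell$ is locally constant and $G=d\rho^2+d\theta^2$. Thus $(\Delta+E_\nu)\psi^{\rm in}=v''\sin(\lambda_\nu\rho)=O(K^3)$. For $1\le r\le3$,
\[
\psi^{\rm in}=\tilde f\sin\lambda_\nu r-\tilde g\,\frac{\sin(\lambda_\nu r+\gamma_\nu)}{\sin\gamma_\nu}
=(\tilde f-\tilde g\cot\gamma_\nu)\sin\lambda_\nu r-\tilde g\cos\lambda_\nu r .
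\]
By (\ref{collar}) and (\ref{cut}), we get $\psi^{\rm out}-\psi^{\rm in}=O_1(K^3/\lambda)$ there.

We glue $\psi^{\rm in}$ and $\psi^{\rm out}$ with a fixed partition of unity in $2\le r\le3$, which produces an error $O(K^3)$ in the equation. We then cut off the result so far in the cusp that the additional error is at most $1$ in $L^2$. Finally, we extend it as an odd function of $r$. This defines $\psi_\nu$. By (\ref{approx}), the left hand side of (\ref{Q1}) is $O(K^3)$, which proves (\ref{Q1}) for large $\lambda$.

\medskip
\noindent{\bf Fourth step: concentration.} Fix $k$ with $\chi(k/K)=1$ and let $V=k^2e^{2\phi}$. Let $J=[r_-,r_+]$ be the interval of $\Ra^+$ on which $\lambda^2/4\le V\le\lambda^2/2$. It has length $\approx1$, and $e^\phi\approx\lambda/K$ on it. For $0\le\nu\le\mathcal N$, set $\Sigma_\nu(r)=\int_{r_-}^r\sqrt{E_\nu-V}$, with $E_0:=\lambda^2$.

We multiply each $\psi_\nu$ by a suitable unimodular constant. By (\ref{wkb}), the $k$-th Fourier coefficient of $e^{-\phi/2}\psi_\nu$ on $J$ then takes the form
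\[
y_\nu(r)=d_\nu(r)\big(e^{-i\Sigma_\nu(r)}+\varsigma_\nu e^{i\Sigma_\nu(r)}\big)+O(\lambda^{-1}\log\lambda),
\]
where $d_\nu\approx1$ is positive, $d_\nu'=O(1)$ and $|\varsigma_\nu|=1$. By Taylor's formula,
\[
\Sigma_\nu(r)=\Sigma_0(r)+\lambda L\nu\,\mathcal T(r)+O(W^2/\lambda),\qquad\mathcal T(r)=\frac12\int_{r_-}^r(\lambda^2-V)^{-1/2},
\]
and $W^2/\lambda\to0$. Since $\lambda L\mathcal T'\approx L\to\infty$, for each $t$ there is a point $r_t$ in the middle third of $J$ such that $\lambda L(t+\mathcal T(r_t))\in2\pi\Za$. Let $J_t=\{|r-r_t|\le c/W\}$. If $c$ is small, then on $J_t$ all the phases $\lambda L\nu(t+\mathcal T(r))$ are within $\frac12$ of $2\pi\Za$. Moreover, an integration by parts gives $\int_{J_t}d_\nu e^{i(\Sigma_0+\Sigma_\nu)}dr=O(\lambda^{-1})$. It follows that
\[
\operatorname{Re}\int_{J_t}e^{i(\Sigma_0(r)+t\lambda^2)}\sum_{\nu=1}^{\mathcal N}e^{-itE_\nu}y_\nu(r)\,dr\gtrsim\frac{\mathcal N}W .
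\]
By Cauchy--Schwarz, the left hand side of (\ref{Q2}) is $\gtrsim\mathcal NW^{-1/2}\approx\lambda^{-\eps/2}\mathcal N^{1/2}$. The area of $J_t\times\Sa^1$ is $O(K/(\lambda W))$, which is at most $\lambda^{-3/2+3\eps}$ for large $\lambda$. This completes the proof. \qed

\end{document}
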